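\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\detL}{\det\nolimits_L}

\begin{document}

\title{A short proof of the asymptotic estimate\\ for the number of Eulerian circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Isaev's estimate for the number of Eulerian circuits in simple graphs with large algebraic connectivity. The proof needs only the BEST and Matrix-Tree theorems and elementary inequalities, and it yields explicit constants.
\end{abstract}

\section{Introduction}

Consider a simple connected graph $G$ in which every degree is even. A closed walk that passes once along each edge of $G$ is called an \emph{Eulerian circuit}. Two circuits are identified if they differ by a cyclic shift, and $Eul(G)$ is the number of distinct circuits. McKay and Robinson \cite{MR} found the asymptotic value of $Eul(K_n)$. Isaev \cite{Isaev} extended their method and determined $Eul(G)$ up to a constant factor for all graphs with large algebraic connectivity; he later refined this to an asymptotic formula \cite{IsaevMix}. The aim of this paper is a short proof of the main theorem of \cite{Isaev}.

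By the BEST Theorem, one has to sum the number of directed spanning trees over all Eulerian orientations of $G$. In \cite{Isaev,MR} the sum over trees is carried inside an $n$-dimensional integral, which makes the integrand complex and oscillating. We make two changes. First, we remove the trees before integrating, since their number is the same for all Eulerian orientations up to a constant factor. This step uses a determinant comparison from the work of Bandekar et al.\ \cite{BCM} and Gilman \cite{Gilman} on arborescences. Second, we take the remaining real integral over the Voronoi cell of its period lattice. A single Gaussian bound holds on the whole of this cell, and it replaces the usual analysis of many regions.

The remaining integral counts Eulerian orientations. It was estimated by McKay \cite{McKay} for $K_n$ and in \cite{IsaevEO,IIM,IMZ} for wider classes of graphs. We use none of these estimates and prove what we need directly.

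The theorem is stated in Section 2. Section 3 contains two lemmas on the Laplacian matrix, and Section 4 reduces the problem to an integral. Its two parts are treated in Sections 5 and 6, and Section 7 completes the proof.

\section{Asymptotic estimate of the number of Eulerian circuits}

The graph $G$ has vertices $1,\ldots,n$ with degrees $d_1,\ldots,d_n$, edge set $EG$, and $E=|EG|$ edges. In sums and products over $jk\in EG$ each edge is taken once. The Laplacian matrix $Q$ has $Q_{jj}=d_j$, $Q_{jk}=-1$ for $jk\in EG$, and zeros elsewhere. Its eigenvalues are $0=\lambda_0\le\lambda_1\le\ldots\le\lambda_{n-1}$, and $\lambda_1$ is the \emph{algebraic connectivity} of $G$.

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. Let $L\subset\mathbb{R}^n$ be the hyperplane orthogonal to $\one=[1,\ldots,1]^T$, let $dL$ be Lebesgue measure on $L$, and let $P$ be the orthogonal projection onto $L$. If a matrix $M$ maps $L$ into itself, $\detL M$ is the determinant of its restriction to $L$. Kirchhoff's Matrix-Tree Theorem gives the number $t(G)$ of spanning trees of $G$:
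\begin{equation}\label{Kirchhoff}
 n\,t(G)=\lambda_1\lambda_2\cdots\lambda_{n-1}=\detL Q.
\end{equation}

The following is Theorem 2.1 of \cite{Isaev}, with explicit values for its constants $k_1$ and $k_2$.

\begin{Theorem}\label{main}
Let $\sigma>0$, and let $G$ be a simple graph on $n$ vertices with all degrees even and $\lambda_1\ge\sigma n$. If $n$ is sufficiently large in terms of $\sigma$, then
\begin{equation}\label{main_eq}
 e^{-1/\sigma^2}\le
 \frac{Eul(G)}{2^{E-\frac{n-1}{2}}\,\pi^{-\frac{n-1}{2}}\sqrt{t(G)}\,\prod_{j=1}^n\bigl(\frac{d_j}{2}-1\bigr)!}
 \le e^{1/\sigma^2}.
\end{equation}
\end{Theorem}

\noindent
{\bf Remark 2.1.} As noted in \cite{Isaev}, the theorem covers graphs whose degrees are even and at least $cn$ for a fixed $c>1/2$, because $\lambda_1\ge 2\min_j d_j-n+2$, see \cite{Fiedler}.

\medskip
The assumptions of Theorem \ref{main} are in force from now on. All $o(\cdot)$ terms refer to $n\to\infty$ with $\sigma$ fixed, and are uniform in $G$.

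\section{Two properties of the Laplacian matrix}

For $\theta\in\mathbb{R}^n$ put $\Delta_{jk}=\theta_j-\theta_k$. Then
\begin{equation}\label{forms}
 \theta^TQ\theta=\sum_{jk\in EG}\Delta_{jk}^2,
 \qquad
 n\|P\theta\|^2=\sum_{j<k}\Delta_{jk}^2 .
\end{equation}
The first sum is at most the second, so $\lambda_{n-1}\le n$ and $\sigma\le1$.

\begin{Lemma}\label{L_sin}
For every $\theta\in\mathbb{R}^n$,
\begin{equation}
 \sum_{jk\in EG}\sin^2\Delta_{jk}\ge\sigma\sum_{j<k}\sin^2\Delta_{jk}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_sin}]
By \eqref{forms}, the inequality $x^TQx\ge\sigma n\|Px\|^2$ reads
\[
 \sum_{jk\in EG}(x_j-x_k)^2\ge\sigma\sum_{j<k}(x_j-x_k)^2 .
\]
Add the cases $x_j=\cos2\theta_j$ and $x_j=\sin2\theta_j$, and use $|e^{2i\theta_j}-e^{2i\theta_k}|^2=4\sin^2\Delta_{jk}$.
\end{proof}

\begin{Lemma}\label{L_skew}
Let $B$ be a skew-symmetric $n\times n$ matrix with entries in $[-1,1]$ and $B\one=0$. Then $B$ maps $L$ into itself and
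\begin{equation}\label{eq_skew}
 1\le\frac{|\detL(Q+B)|}{\detL Q}\le e^{1/(2\sigma^2)}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_skew}]
The first claim holds because $\one^TB=0$. On $L$ define the skew-symmetric operator $K=Q^{-1/2}BQ^{-1/2}$. We have $\|K\|_{HS}\le\|B\|_{HS}/\lambda_1\le1/\sigma$. The square of the ratio in \eqref{eq_skew} is
\[
 \det\bigl((I+K)^T(I+K)\bigr)=\det(I+K^TK)=\prod_j(1+\mu_j),
\]
where $\mu_j\ge0$ are the eigenvalues of $K^TK$. Since $\sum_j\mu_j=\|K\|_{HS}^2\le1/\sigma^2$, this product lies between $1$ and $e^{1/\sigma^2}$.
\end{proof}

\section{Reduction to an integral}

An orientation of $G$ is \emph{Eulerian} if each vertex $j$ has out-degree $d_j/2$. Let $EO(G)$ be the number of such orientations. For an orientation $D$, let $t_r(D)$ be the number of spanning trees all of whose edges are directed in $D$ towards the vertex $r$. We need two classical facts: the BEST Theorem \cite{AB,ST} and Tutte's directed Matrix-Tree Theorem \cite{Tutte}.

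\begin{Theorem}\label{classical}
Let $D$ be an Eulerian orientation of a connected simple graph with degrees $d_1,\ldots,d_n$. Put $A_{jk}=1$ if $D$ has an edge from $j$ to $k$, and $A_{jk}=0$ otherwise.
\begin{itemize}
\item[\rm(a)] The number $t(D)=t_r(D)$ does not depend on $r$, and $D$ has exactly $t(D)\prod_j(d_j/2-1)!$ directed Eulerian circuits.
\item[\rm(b)] The number $t_r(D)$ is the minor of $Q_D=\frac12\operatorname{diag}(d_1,\ldots,d_n)-A$ obtained by deleting row $r$ and column $r$.
\end{itemize}
\end{Theorem}

\begin{Lemma}\label{L_trees}
We have
\begin{equation}\label{eq_trees}
 1\le\frac{Eul(G)}{2^{-(n-1)}\,t(G)\,EO(G)\prod_{j=1}^n\bigl(\frac{d_j}{2}-1\bigr)!}\le e^{1/(2\sigma^2)}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_trees}]
Let $D$ be an Eulerian orientation. Then $2Q_D=Q+B$ with $B=A^T-A$, and $B\one=0$ because in-degrees equal out-degrees. Thus $Q_D$ annihilates $\one$ and preserves $L$, so $\det(xI+Q_D)=x\detL(xI+Q_D)$. Comparing the coefficients of $x$ and using Theorem \ref{classical}, we get
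\[
 n\,t(D)=\detL Q_D=2^{-(n-1)}\detL(Q+B).
\]
Now \eqref{Kirchhoff} and Lemma \ref{L_skew} give
\begin{equation}\label{tD}
 1\le 2^{n-1}\,t(D)/t(G)\le e^{1/(2\sigma^2)}.
\end{equation}
Every Eulerian circuit of $G$ is a directed Eulerian circuit of exactly one Eulerian orientation. Summing Theorem \ref{classical}(a) over $D$, we obtain \eqref{eq_trees}.
\end{proof}

The lower bound in \eqref{tD} is Theorem 3.6 of \cite{BCM}; it is a case of the Ostrowski--Taussky determinant inequality. Constant upper bounds appear in \cite{BCM} for $K_n$ and in \cite{Gilman} for $K_{n,m}$ and for $K_n\,\square\,K_m$ with $m$ fixed. The operator $K$ and Hilbert--Schmidt estimates for it are also used in \cite{Gilman}.

To count Eulerian orientations we use, as in \cite{McKay,IsaevEO}, the function
\begin{equation}\label{F}
 F(\theta)=\prod_{jk\in EG}\cos\Delta_{jk}=2^{-E}\sum_D e^{i\,b(D)^T\theta}.
\end{equation}
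Here $D$ runs over all orientations of $G$, and $b_j(D)$ is the out-degree minus the in-degree of the vertex $j$. The vector $b(D)$ lies in $L$, its entries are even, and it vanishes exactly when $D$ is Eulerian.

Consider the lattice $\Gamma=\pi P\mathbb{Z}^n$ in $L$. It has the basis $\pi Pe_1,\ldots,\pi Pe_{n-1}$, where the $e_j$ are the coordinate vectors. The Gram matrix of this basis has entries $\pi^2(\delta_{jk}-1/n)$ and determinant $\pi^{2(n-1)}/n$, so a fundamental domain of $\Gamma$ has volume $\pi^{n-1}n^{-1/2}$. If $\theta=\sum_{j<n}s_j\,\pi Pe_j$, then $b(D)^T\theta=\pi\sum_{j<n}b_j(D)s_j$. Hence each exponential in \eqref{F} is $\Gamma$-periodic, and its mean over a fundamental domain is $1$ if $D$ is Eulerian and $0$ otherwise.

As the fundamental domain we choose the \emph{Voronoi cell}, the set of points of $L$ for which $0$ is a nearest point of $\Gamma$:
\begin{equation}\label{V}
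 V=\bigl\{\theta\in L:\ \|\theta\|\le\|P(\theta-\pi m)\|\ \text{ for all } m\in\mathbb{Z}^n\bigr\}.
\end{equation}
Its translates by $\Gamma$ cover $L$ and overlap only in null sets. Therefore
\begin{equation}\label{EO}
 EO(G)=2^E\pi^{-(n-1)}n^{1/2}\,S,\qquad S=\int_V F\,dL .
\end{equation}
We shall compare $S$ with the integral of $g(\theta)=\exp(-\frac12\theta^TQ\theta)$. By \eqref{Kirchhoff} and $\lambda_{n-1}\le n$,
\begin{equation}\label{Z}
 Z=\int_L g\,dL=\frac{(2\pi)^{\frac{n-1}{2}}}{\sqrt{n\,t(G)}}\ge\Bigl(\frac{2\pi}{n}\Bigr)^{\frac{n-1}{2}}.
\end{equation}

\section{The main part of the integral}

Let
\[
 V_0=\{\theta\in L:\ |\theta_j|\le1/2\ \text{ for all } j\}.
\]
On $V_0$ we have $|\Delta_{jk}|\le1<\pi/2$, so subtracting a multiple of $\pi$ from $\Delta_{jk}$ cannot decrease its absolute value. By the second identity in \eqref{forms}, this shows that $V_0\subset V$.

The Taylor series $-\log\cos x=x^2/2+x^4/12+\ldots$, valid for $|x|<\pi/2$, has non-negative coefficients, as its derivative is $\tan x$. For $|x|\le1$ the terms after the first sum to at most $(-\log\cos1-\frac12)x^4\le x^4/8$. Thus
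\begin{equation}\label{cos}
 \cos x\le e^{-x^2/2}\quad(|x|\le\pi/2),
 \qquad
 \cos x\ge e^{-x^2/2-x^4/8}\quad(|x|\le1).
\end{equation}

\begin{Lemma}\label{L_main}
We have
\begin{equation}\label{tail}
 \int_{L\setminus V_0}g\,dL=o(Z)
\end{equation}
and
\begin{equation}\label{S0}
 \bigl(e^{-3/(4\sigma^2)}-o(1)\bigr)Z\le\int_{V_0}F\,dL\le Z .
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_main}]
Regard $\theta$ as a Gaussian random vector in $L$ with density $g/Z$. For any $u\in\mathbb{R}^n$ the variable $u^T\theta$ is normal, with mean $0$ and variance at most $\|u\|^2/(\sigma n)$. Taking $u=e_j$ for $j=1,\ldots,n$, we get $\Pr(\theta\notin V_0)\le2ne^{-\sigma n/8}$, which proves \eqref{tail}. Taking $u=e_j-e_k$, we see that $Y=\frac18\sum_{jk\in EG}\Delta_{jk}^4$ satisfies
\[
 \mathbb{E}\,Y\le\frac18\cdot\frac{n^2}{2}\cdot3\Bigl(\frac{2}{\sigma n}\Bigr)^2=\frac{3}{4\sigma^2}.
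\]
By \eqref{cos}, $e^{-Y}g\le F\le g$ on $V_0$. This gives the upper bound in \eqref{S0}. For the lower bound we use $Y\ge0$ and Jensen's inequality:
\[
 \frac1Z\int_{V_0}F\,dL\ge\mathbb{E}\,e^{-Y}-\Pr(\theta\notin V_0)\ge e^{-\mathbb{E}Y}-o(1).\qedhere
\]
\end{proof}

\section{The remaining part of the integral}

The next lemma is the reason for choosing the Voronoi cell. Put $R=10/\sigma$.

\begin{Lemma}\label{L_cell}
If $\theta\in V$, then $|\theta_j|\le\pi/2$ for all $j$, and $|F(\theta)|\le e^{-n\|\theta\|^2/R}$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_cell}]
Let $|x|_\pi$ be the distance from $x$ to $\pi\mathbb{Z}$, so that $|x|_\pi\le|x|$ and $|x|_\pi\le\frac\pi2|\sin x|$. Since $P\one=0$ and $P$ does not increase norms, \eqref{V} gives $\|\theta\|\le\|\theta-a\one-\pi m\|$ for all $a\in\mathbb{R}$ and $m\in\mathbb{Z}^n$. Minimising over $m$, we find that
\begin{equation}\label{centre}
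 \|\theta\|^2\le\sum_{j=1}^n|\theta_j-a|_\pi^2\qquad\text{for all } a\in\mathbb{R}.
\end{equation}
The case $a=0$ forces $|\theta_j|=|\theta_j|_\pi\le\pi/2$ for every $j$. Adding the cases $a=\theta_1,\ldots,\theta_n$ and applying Lemma \ref{L_sin}, we get
\[
 n\|\theta\|^2\le2\sum_{j<k}|\Delta_{jk}|_\pi^2
 \le\frac{\pi^2}{2}\sum_{j<k}\sin^2\Delta_{jk}
 \le\frac R2\sum_{jk\in EG}\sin^2\Delta_{jk}.
\]
The bound on $F$ follows, because $|\cos x|=(1-\sin^2x)^{1/2}\le\exp(-\frac12\sin^2x)$.
\end{proof}

\begin{Lemma}\label{L_rest}
We have
\begin{equation}
 \int_{V\setminus V_0}|F|\,dL=o(Z).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L_rest}]
First let $\theta\in V$ and $\|\theta\|>R$. By Lemma \ref{L_cell},
\[
 |F(\theta)|\le e^{-nR/2}\,e^{-n\|\theta\|^2/(2R)}.
\]
Integrating the right side over $L$ and using \eqref{Z}, we see that these points contribute at most
\[
 e^{-nR/2}\Bigl(\frac{2\pi R}{n}\Bigr)^{\frac{n-1}{2}}\le\bigl(Re^{-R}\bigr)^{n/2}Z\le e^{-n/2}Z .
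\]

Now let $\theta\in V$ and $\|\theta\|\le R$. At most $100R^2$ vertices $j$ have $|\theta_j|>1/10$, and at most $(100R^2)^2$ edges join two such vertices. On these edges $|\Delta_{jk}|\le\pi$ by Lemma \ref{L_cell}, so
\[
 |\cos\Delta_{jk}|\le1\le e^5\,e^{-\Delta_{jk}^2/2}.
\]
On every other edge $|\Delta_{jk}|\le\pi/2+1/10<2$, and then $|\cos\Delta_{jk}|\le e^{-\Delta_{jk}^2/2}$. Indeed, this is \eqref{cos} if $|\Delta_{jk}|\le\pi/2$, and otherwise $|\cos\Delta_{jk}|\le1/10<e^{-2}$. (This extension of \eqref{cos} beyond $\pi/2$ is also noted in Section 6 of \cite{Isaev}.) Multiplying over all edges, we obtain
\[
 |F(\theta)|\le C\,g(\theta),\qquad C=\exp\bigl(5(100R^2)^2\bigr).
\]
The constant $C$ depends only on $\sigma$. Hence, by \eqref{tail}, the points of $V\setminus V_0$ with $\|\theta\|\le R$ also contribute $o(Z)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Lemmas \ref{L_main} and \ref{L_rest} show that
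\begin{equation}
 e^{-3/(4\sigma^2)}-o(1)\le S/Z\le1+o(1).
\end{equation}
From \eqref{EO} and \eqref{Z} we have
\begin{equation}
 2^{-(n-1)}\,t(G)\,EO(G)=2^{E-\frac{n-1}{2}}\,\pi^{-\frac{n-1}{2}}\sqrt{t(G)}\;\frac SZ .
\end{equation}
Substituting this into Lemma \ref{L_trees}, we find that the ratio in \eqref{main_eq} lies between $e^{-3/(4\sigma^2)}-o(1)$ and $e^{1/(2\sigma^2)}+o(1)$. This proves \eqref{main_eq} for all $n$ that are sufficiently large in terms of $\sigma$. \qed

\section{Final remarks}

It may be useful to say which parts of \cite{Isaev} each step replaces. With Lemma \ref{L_trees} the integrand contains no sum over trees. There is then no determinant to expand, no oscillating factor to remove, and no need to treat trees of large degree separately. Since $F$ is positive on $V_0$, one application of Jensen's inequality replaces the coordinate-by-coordinate integration in Section 8 of \cite{Isaev}. Lemma \ref{L_cell} confines the integral to a ball of bounded radius, where only boundedly many edges can violate the Gaussian bound. This removes the division of the vertices into layers and the determinant estimates for graphs with vertices deleted.

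Theorem \ref{main}, like the theorem of \cite{Isaev}, determines $Eul(G)$ up to a factor depending on $\sigma$. We have not reproved the more precise asymptotic formulas of \cite{IsaevMix,MR}.

\begin{thebibliography}{99}

\bibitem{AB}
T. van Aardenne-Ehrenfest, N.G. de Bruijn, Circuits and trees in oriented linear graphs, \emph{Simon Stevin} 28 (1951), 203--217.

\bibitem{BCM}
A. Bandekar, P. Csikv\'ari, B. Mascuch, D. T\'ark\'anyi, M. Telekes, L. T\'othm\'er\'esz, Extremal number of arborescences, arXiv:2409.17893.

\bibitem{Fiedler}
M. Fiedler, Algebraic connectivity of graphs, \emph{Czechoslovak Math. J.} 23 (1973), 298--305.

\bibitem{Gilman}
P. Gilman, Ratios of bounds on arborescences, arXiv:2612.00800.

\bibitem{Isaev}
M. Isaev, Asymptotic behaviour of the number of Eulerian circuits, \emph{Electron. J. Combin.} 18(1) (2011), P219; arXiv:1104.3046.

\bibitem{IsaevEO}
M. Isaev, Asymptotic behavior of the number of Eulerian orientations of graphs, arXiv:1110.2598.

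\bibitem{IsaevMix}
M. Isaev, Asymptotic enumeration of Eulerian circuits for graphs with strong mixing properties, arXiv:1210.2491.

\bibitem{IIM}
M. Isaev, T. Iyer, B.D. McKay, Asymptotic enumeration of orientations of a graph as a function of the out-degree sequence, \emph{Electron. J. Combin.} 27(1) (2020), P1.26.

\bibitem{IMZ}
M. Isaev, B.D. McKay, R.-R. Zhang, Cumulant expansion for counting Eulerian orientations, arXiv:2309.15473.

\bibitem{McKay}
B.D. McKay, The asymptotic numbers of regular tournaments, Eulerian digraphs and Eulerian oriented graphs, \emph{Combinatorica} 10 (1990), 367--377.

\bibitem{MR}
B.D. McKay, R.W. Robinson, Asymptotic enumeration of Eulerian circuits in the complete graph, \emph{Combin. Probab. Comput.} 7 (1998), 437--449.

\bibitem{ST}
C.A.B. Smith, W.T. Tutte, On unicursal paths in a network of degree 4, \emph{Amer. Math. Monthly} 48 (1941), 233--237.

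\bibitem{Tutte}
W.T. Tutte, The dissection of equilateral triangles into equilateral triangles, \emph{Proc. Cambridge Philos. Soc.} 44 (1948), 463--482.

\end{thebibliography}

\end{document}
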